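\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Corners of the Level Set Function]{Corners of the Level Set Function Past the First Singular Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level set function of a mean curvature flow starting at a smooth closed hypersurface need not be differentiable. We construct an embedded sphere in $\R^{8}$ for which, whatever smooth defining function is used, the solution has a corner along a hypersurface immediately after the first singular time. Thus the Lipschitz regularity established by Evans--Spruck and Chen--Giga--Goto is in general optimal.
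\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\Sigma$ be a closed, connected, and smoothly embedded hypersurface in $\R^{n}$. Its mean curvature flow stays smooth up to a finite time, called the first singular time. The level set method of Osher and Sethian \cite{OS} continues the flow past that time. It represents $\Sigma$ as the zero set of a function of the following kind and moves all the level sets at once.

\begin{defn}\label{defining}
A function $u_{0}\in C^{\infty}(\R^{n})$ is a \textbf{defining function} of $\Sigma$ if it is negative inside $\Sigma$, positive outside $\Sigma$, constant outside a compact set, and $\nabla u_{0}\neq0$ on $\Sigma$.\footnote{The standard example is a smooth truncation of the signed distance to $\Sigma$.}
\end{defn}

\noindent Evans and Spruck in \cite{ES}, and Chen, Giga, and Goto in \cite{CGG}, showed that the problem
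\begin{equation}\label{LSE}
u_{t}=\Delta_{1}u:=\Big(\mathrm{I}-\frac{\nabla u}{|\nabla u|}\otimes\frac{\nabla u}{|\nabla u|}\Big)\cdot\nabla^{2}u,\qquad u(\cdot,0)=u_{0},
\end{equation}
has a unique viscosity solution, the \textbf{level set function}, and that it is Lipschitz. The equation does not diffuse across the level sets, so any further regularity has to be carried from the initial data through the singularities of the flow. The regularity problem asks how much of it survives. Its most basic form is whether $u$ is differentiable on $\{u=0\}$, the level set that represents the flow of $\Sigma$.

When $\Sigma$ is mean-convex, one can take $u$ to be the difference of $t$ and the arrival time. Ilmanen in \cite{I1} found that the arrival time need not be $C^{2}$. Colding and Minicozzi proved in \cite{CM1} that it is nevertheless twice differentiable everywhere, with bounded Hessian, in every dimension; in \cite{CM2} they determined when it is $C^{2}$. Recently, in \cite{CM3}, they took up the problem without mean-convexity, in the setting of Definition \ref{defining}. For $n=3$, given the uniqueness of tangent flows, they bounded $\nabla^{2}u$ along the zero level set up to the first singular time. They also announced that $u$ is twice differentiable on that level set at the singular time, whatever the singularities are.

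In this paper we show that the general problem has a negative answer, already for the first derivative.

\begin{defn}\label{corner}
A function $w$ has a \textbf{corner} along a smooth hypersurface $\Gamma$ if, near every point of $\Gamma$, we have $w\equiv0$ on one side of $\Gamma$ and $w\geq c\,\dist(\cdot,\Gamma)$ on the other side for some $c>0$. In particular, $w$ is differentiable at no point of $\Gamma$.
\end{defn}

\begin{thm}\label{main}
There exist a smoothly embedded $7$-sphere $\Sigma\subset\R^{8}$ and times $0<T_{1}\leq T_{2}<T$, where $T_{1}$ is the first singular time of $\Sigma$, so that the following hold for every defining function of $\Sigma$.
\begin{enumerate}
\item For every $t\in(T_{1},T]$, the function $u(\cdot,t)$ has a corner along a nonempty smooth hypersurface.
\item For every $t\in(T_{2},T]$, it has a corner along a whole smoothly embedded $7$-sphere.
\end{enumerate}
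\end{thm}

\begin{rem}
Adding dummy variables gives solutions with corners in every dimension $n>8$, with smooth bounded initial data vanishing transversally on $\Sigma\times\R^{n-8}$. We obtain a compact initial hypersurface only for $n=8$, and we do not decide the problem for $3\leq n\leq7$.
\end{rem}

A corner combines two opposite kinds of behavior. On one side the zero level set fattens, so the flow depends discontinuously on the level. On the other side the flow depends on the level in a Lipschitz manner, although the levels on that side pass arbitrarily close to the singularity.

Fattening from smooth initial data is not new. See Angenent, Ilmanen, and Vel\'azquez \cite{AIV} (cf. \cite{I2}), Ilmanen and White \cite{IW}, Ketover \cite{K}, and Lee and Zhao \cite{LZ} together with \cite{CDS}. Our task is to obtain it together with the Lipschitz dependence. We do so near the minimal cone over $S^{1}\times S^{5}$. This cone is stable, but it is not area-minimizing by Sim\~oes \cite{Si}; it minimizes on one side only (cf. \cite{Lin}), and that side is foliated by smooth minimal hypersurfaces as in \cite{HS}. To our knowledge, the idea of using it as a source of fattening goes back to \cite{AIV}.

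Flows which collapse to a minimizing quadratic cone along such a foliation were constructed by Vel\'azquez in \cite{V} using matched asymptotics. They were further studied in \cite{GS} and \cite{St}, made compact in \cite{Liu}, and continued past the singular time in \cite{ADS}. We need uniform estimates for a whole family of flows, both before and after the singular time, and we proceed differently. We take a monotone family of initial hypersurfaces and move inward until the flow first fails to be nearly minimal at all small scales. An a priori estimate shows that this can only happen by the flow reaching the vertex of the cone.

In Section \ref{leaves} we study the two sides of the cone and find the barriers. Section \ref{family} contains the a priori estimate, Proposition \ref{improve}, and the construction of $\Sigma$. Theorem \ref{main} is proved in Section \ref{final}, where the linear growth is Proposition \ref{growth} and the fattening is Proposition \ref{fat}.

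\section{Minimal Leaves and Barriers}\label{leaves}

This section supplies a barrier on the inner side of the cone (Lemma \ref{gauge}) and a supersolution of the Jacobi equation on the outer side (Corollary \ref{super}). The qualitative behavior of the minimal leaves is known (cf. \cite{Si}, \cite{Lin}). We verify what we need by the phase plane method of \cite{BDG}.

For $p=(p',p'')\in\R^{2}\times\R^{6}$ let
\[
x=|p'|,\qquad y=|p''|,\qquad r=|p|.
\]
An $O(2)\times O(6)$-invariant hypersurface is identified with its \textbf{profile} in the quadrant $\{x,y\geq0\}$. The cone is the ray $y=\sqrt5\,x$. Given a unit normal $\nu$, we write the mean curvature vector as $H\nu$, so that $H$ is the normal speed of the mean curvature flow.\footnote{On a closed hypersurface $\nu$ is always the outward normal. Thus $H<0$ on a round sphere.} The second fundamental form is denoted by $A$.

For a graph $x=f(y)$, with $\nu$ pointing toward increasing $x$ and $\omega=\sqrt{1+f_{y}^{2}}$, we have
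\begin{equation}\label{Hgraph}
\omega H=\frac{f_{yy}}{1+f_{y}^{2}}+\frac{5f_{y}}{y}-\frac1f .
\end{equation}
If the hypersurface is smooth at $y=0$, then $q=f_{y}/\omega$ satisfies
\begin{equation}\label{volterra}
q(y)=y^{-5}\int_{0}^{y}\eta^{5}\Big(\frac{\sqrt{1-q^{2}}}{f}+H\Big)d\eta,\qquad
f(y)=f(0)+\int_{0}^{y}\frac{q\,d\eta}{\sqrt{1-q^{2}}}.
\end{equation}
In terms of the scale-invariant quantities
\[
V=\frac{y}{\sqrt5\,f},\qquad W=\sqrt5\,f_{y},\qquad e=f\omega H,
\]
and with a dot standing for $y\frac{d}{dy}$, equation (\ref{Hgraph}) becomes
\begin{equation}\label{VW}
\dot V=V(1-VW),\qquad\dot W=(5+W^{2})(V-W+eV).
\end{equation}
Let $k=W/V$. Up to sign, the principal curvatures multiplied by $f\omega$ are $1$, $k/5$ (five times), and $1+e-k$. Hence
\begin{equation}\label{Asq}
x^{2}|A|^{2}=\frac{5+k^{2}+5(1+e-k)^{2}}{5+W^{2}}.
\end{equation}

\begin{rem}\label{sink}
For $e=0$, the point $(1,1)$ is a sink of (\ref{VW}). The eigenvalues are $-3$ and $-4$, with eigenvectors $(1,2)$ and $(1,3)$. There are no resonances, so by Poincar\'e's linearization theorem every solution tending to $(1,1)$ has the form
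\[
(1-V,1-W)=\alpha\,y^{-3}(1,2)+\alpha'y^{-4}(1,3)+O(y^{-6}),
\]
and it is determined by $(\alpha,\alpha')$. In particular, exactly one orbit with $V<1$ has $\alpha=0$.
\end{rem}

\subsection{The Two Sides of the Cone}

We begin with the outer side, $y<\sqrt5\,x$.

\begin{lem}\label{outer}
There is a smooth minimal hypersurface $x=S(y)$, $y\geq0$, with $S(0)=1$, along which $0<W<V<1$ for $y>0$. There is $c_{0}>0$ so that as $y\to\infty$,
\[
y^{2}\Big(S-\frac{y}{\sqrt5}\Big)\to c_{0},\qquad S'-\frac1{\sqrt5}=O(y^{-3}),\qquad S''=O(y^{-4}).
\]
\end{lem}

\begin{proof}
Solving (\ref{volterra}) with $H=0$ gives $S$ near $y=0$, with $S''(0)=1/6$. Thus $W/V\to5/6$ as $y\to0$, and the orbit starts in the region $\{V^{5/2}<W<V<1\}$. It cannot leave through $W=V$, where $\dot W-\dot V=-V(1-V^{2})<0$. On $W=V^{5/2}$, with $\zeta=\sqrt V\in(0,1)$, the derivative of $W-V^{5/2}$ equals
\[
\zeta^{2}(1-\zeta)\Big[(5+\zeta^{10})(1+\zeta+\zeta^{2})-\tfrac52(\zeta^{3}+\zeta^{4}+\dots+\zeta^{9})\Big].
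\]
The bracket is at least
\[
5+10\zeta^{3}+3\zeta^{12}-15\zeta^{3}-\tfrac52\zeta^{9}\geq\big(5-\tfrac52\zeta^{9}\big)(1-\zeta^{3})>0 .
\]
So the orbit stays in the region. There $\dot V\geq V(1-V^{2})$, and therefore it tends to $(1,1)$. Since $0<1-W\leq\frac52(1-V)$, we must have $\alpha>0$ in Remark \ref{sink}. The asymptotics follow with $c_{0}=\alpha/\sqrt5$.
\end{proof}

For $\rho>0$ let $S_{\rho}(y)=\rho S(y/\rho)$, and let $V_{\rho},W_{\rho}$ be the associated quantities. Let $S_{0}(y)=y/\sqrt5$. By Lemma \ref{outer},
\begin{equation}\label{Srho}
\max\Big\{\rho,\frac{y}{\sqrt5}\Big\}\leq S_{\rho}(y)\leq\rho+\frac{y}{\sqrt5},\qquad
\lim_{y\to\infty}y^{2}\big(S_{\rho}-S_{0}\big)=c_{0}\rho^{3}.
\end{equation}
Also $\rho\,\partial_{\rho}S_{\rho}=S_{\rho}(1-V_{\rho}W_{\rho})>0$.

On the inner side the minimal leaf crosses the cone. This yields the following barrier.

\begin{lem}\label{gauge}
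There exist $\kappa\in(0,1)$, $c_{1}>0$, and a smooth positive function $g$ on $\R^{8}\setminus\{0\}$, homogeneous of degree one, so that
\[
\Delta_{1}(g^{2})\leq-c_{1}\qquad\text{wherever }\ y\geq(1-\kappa)\sqrt5\,x .
\]
\end{lem}

\begin{proof}
For a graph $y=P(x)$, with $\nu$ pointing toward increasing $y$ and $q=P'/\sqrt{1+P'^{2}}$, we have
\begin{equation}\label{pole}
(xq)'=x\Big(H+\frac{5\sqrt{1-q^{2}}}{P}\Big).
\end{equation}
Take the solution with $H=0$, $P(0)=1$, $P'(0)=0$. Let $U=\sqrt5\,x/P$ and $Z=P'/\sqrt5$. With a dot now standing for $x\frac{d}{dx}$,
\[
\dot U=U(1-UZ),\qquad\dot Z=(1+5Z^{2})(U-Z).
\]
This system has the same linearization at $(1,1)$ as (\ref{VW}), so Remark \ref{sink} applies to it.

Let $m(U)=U/(2-U^{2})$. On the curve $Z=m(U)$, $0<U<1$, the derivative of $Z-m(U)$ is
\[
-\frac{U^{3}(1-U^{2})^{2}}{(2-U^{2})^{3}}<0,
\]
while $\dot Z>0$ on $Z=0$. Hence an orbit in $\mathcal{R}=\{0<U<1,\ 0<Z<m(U)\}$ is a graph over the $U$-axis, and it either reaches $U=1$ with $Z<1$ or tends to $(1,1)$. As $m(1)=1$ and $m'(1)=3$, the latter forces $\alpha=0$. So at most one orbit in $\mathcal R$ tends to $(1,1)$.

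Along our solution $Z=\frac12U+\frac7{32}U^{3}+O(U^{5})$, whereas $m(U)=\frac12U+\frac14U^{3}+O(U^{5})$. Thus its orbit starts in $\mathcal{R}$. If it tended to $(1,1)$, so would the orbit issuing from $(\frac12,m(\frac12))$, which is trapped between it and the graph of $m$. This is impossible.

Therefore the graph of $P$ crosses the cone $U=1$ transversally. Up to and slightly beyond the crossing we have $P-xP'=P(1-UZ)>0$, so this compact piece is a radial graph and $\nu$ points away from the origin. By continuous dependence, the same is true for the solution of (\ref{pole}) with $H$ equal to a small positive constant. For some $\kappa>0$ that solution covers a neighborhood of all directions with $y\geq(1-\kappa)\sqrt5\,x$. Extend it from these directions to a smooth closed radial graph, and let $g$ be the function of degree one which equals $1$ on it. In the stated sector, $\Delta_{1}(g^{2})=-|\nabla g^{2}|H<0$ on $\{g=1\}$. The lemma follows because $\Delta_{1}(g^{2})$ is homogeneous of degree zero.
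\end{proof}

\subsection{Almost Minimal Hypersurfaces}

Since $(1,1)$ is a sink, a hypersurface with $x|H|$ small follows a single leaf $S_{\rho}$ over any range of scales. We write $a\asymp b$ for $C^{-1}b\leq a\leq Cb$.

\begin{lem}\label{slice}
There exist absolute constants $\delta_{0},C>0$ with the following property. Let $M$ be a smooth closed invariant hypersurface whose profile issues from $(\rho,0)$, with $\nu$ pointing toward increasing $x$ there. Suppose that $0<\rho\leq L$ and that $x|H|\leq\delta\leq\delta_{0}$ on $M\cap\{r\leq3L\}$. Then the profile begins with a graph $x=f(y)$, $0\leq y\leq L$, on which $|f_{y}|\leq1$, $f\asymp r\asymp\rho+y$, $|A|\leq C/f$, and
\begin{equation}\label{close}
|V-V_{\rho}|+|W-W_{\rho}|\leq C\delta V_{\rho},\qquad|f-S_{\rho}|\leq C\delta f .
\end{equation}
If in addition $x|H|\leq Kx^{-3/2}$ on this graph, then
\begin{equation}\label{closer}
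|f-S_{\rho}|\leq CKf^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
By scaling let $\rho=1$. Give $\R^{2}$ the inner product for which $(1,2)$ and $(1,3)$ are orthonormal. There is a ball $\mathcal{B}$ centered at $(1,1)$, contained in $[\frac12,2]^{2}$, in which the vector field $\mathcal{F}$ of (\ref{VW}) with $e=0$ satisfies
\[
\langle\mathcal{F}(\xi)-\mathcal{F}(\xi'),\xi-\xi'\rangle\leq-2\|\xi-\xi'\|^{2}.
\]
Fix $Y\geq1$ so that $(V_{1},W_{1})$ lies in the concentric ball of half the radius for $y\geq Y$. Let $d=\|(V,W)-(V_{1},W_{1})\|$, and suppose that $x|H|\leq Kx^{-\gamma}$ with $\gamma\in\{0,\frac32\}$.

On $[0,Y]$, as long as the profile is a graph with $|f_{y}|\leq1$ and $f\geq\frac12$, Gronwall's inequality applied to (\ref{volterra}) gives $|f-S|+|f_{y}-S'|\leq CKy$. Thus $d\leq CKV_{1}$ there. For $y\geq Y$, as long as $(V,W)\in\mathcal{B}$, we have $\dot d\leq-2d+CKy^{-\gamma}$, and hence $d\leq CKy^{-\gamma}$.

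Take first $\gamma=0$ and $K=\delta$. If $\delta_{0}$ is small, these estimates show that the provisional conditions hold strictly, so they persist up to $y=L$.\footnote{The graph stays in $\{r\leq3L\}$ because $|f_{y}|\leq1$.} Since $f/S=V_{1}/V$, we obtain (\ref{close}). The remaining bounds follow from (\ref{Srho}) and (\ref{Asq}). The case $\gamma=\frac32$ then gives (\ref{closer}).
\end{proof}

Along a mean curvature flow let
\[
J=\partial_{t}-\triangle-|A|^{2},
\]
where $\partial_{t}$ is taken along the normal trajectories and $\triangle$ is the Laplace--Beltrami operator. A solution of $J\varphi=0$ is called a \textbf{Jacobi field}. The speed $H$ is a Jacobi field, and so is the normal variation of any smooth family of flows.

\begin{cor}\label{super}
Suppose that a time-slice of an invariant mean curvature flow is as in Lemma \ref{slice}. If $\delta_{0}$ is small enough, then on the graph
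\[
J\big(x^{-5/2}\big)\geq\tfrac1{40}\,x^{-9/2}.
\]
\end{cor}

\begin{proof}
We have $(\partial_{t}-\triangle)x=-1/x$, and the tangential gradient of $x$ has squared length $W^{2}/(5+W^{2})$. Together with (\ref{Asq}), these give
\[
(5+W^{2})\,x^{9/2}J\big(x^{-5/2}\big)=\tfrac{15}2-\tfrac{25}4W^{2}-k^{2}-5(1+e-k)^{2}.
\]
On a leaf we have $e=0$ and $0\leq W\leq k\leq1$. The convex function $\frac{29}4k^{2}+5(1-k)^{2}$ is at most $\frac{29}4$ on $[0,1]$, so the right-hand side is then at least $\frac14$. By (\ref{close}), it is at least $\frac14-C\delta_{0}$ in general. Finally, $5+W^{2}\leq7$.
\end{proof}

\section{Slow Flows and the Threshold Hypersurface}\label{family}

In this section we construct the hypersurface of Theorem \ref{main} in three steps. Section \ref{initial} introduces a monotone family of spheres and the notion of a slow flow. Section \ref{apriori} shows that the slowness condition improves itself. Section \ref{threshold} selects the member of the family at which slowness is lost.

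\subsection{Initial Hypersurfaces}\label{initial}

Fix a nonzero smooth function $b\geq0$ supported in $(5,6)$, and regard it as a radial function on $\R^{3}$. Let $\beta(t)$ be the value at the origin of the bounded solution of
\begin{equation}\label{heat}
\psi_{t}=\tfrac56\,\Delta_{\R^{3}}\psi
\end{equation}
with initial value $b$. Then $\beta(0)=0$, $\beta(t)>0$ for $t>0$, and $\beta(t)\to0$ as $t\to\infty$. Normalize $b$ and choose $T>1$ so that
\[
\max\beta=3,\qquad\beta<1\ \text{ on }[T-1,\infty).
\]

Let $\eps>0$ be small, let $s\in[2,4]$, and set
\[
\delta=\eps^{1/4},\qquad R=\eps^{-1},\qquad\rho_{0}=(\eps s/c_{0})^{1/3}.
\]
The constants $C,c$ in this section are independent of $\eps$ and $s$. Take a cutoff function $0\leq\chi\leq1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $0\leq y\leq3R$ define
\[
f_{0}(y)=\frac y{\sqrt5}+\chi\Big(\frac yR\Big)\Big(S_{\rho_{0}}(y)-\frac y{\sqrt5}\Big)+\Big(1-\chi\Big(\frac yR\Big)\Big)\eps^{3}s-\eps\,\frac{b(y)}{y^{2}}.
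\]
To close up this graph, fix a smooth convex arc which follows the cone from $y=2$ to $y=3$, turns left, and ends on the $y$-axis with a horizontal segment. Dilate it by $R$ and take the outer parallel curve at distance $\sqrt{5/6}\,\eps^{3}s$. The straight initial part of this curve lies on the line $x=y/\sqrt5+\eps^{3}s$, so it continues the graph of $f_{0}$.

The resulting profile joins the two axes. It defines a smoothly embedded $7$-sphere $\Sigma^{s}$ enclosing the origin. By Lemma \ref{outer} we have the following properties.
\begin{itemize}
\item[(I1)] $\Sigma^{s}$ depends smoothly on $s$, and its normal variation is strictly positive.
\item[(I2)] $|H|\leq C\eps$ on $\Sigma^{s}$, and $H=0$ where $y\leq5$.
\item[(I3)] On $(0,R]$ the function $\eps^{-1}y^{2}(f_{0}-y/\sqrt5)$ is bounded by $C$. It tends to $s-b(y)$ locally uniformly on $(0,\infty)$ as $\eps\to0$, uniformly in $s$.
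\end{itemize}

Let $\Sigma_{t}^{s}$ be the mean curvature flow starting at $\Sigma^{s}$. While it is smooth, its profile is an embedded arc joining the two axes. The endpoint $(\rho(t),0)$ is called the \textbf{tip}. Let $\hat r=\min\{r,1\}$.

\begin{defn}\label{slow}
Given $t_{1}\in[0,T]$, the flow $\Sigma_{t}^{s}$ is \textbf{slow} on $[0,t_{1}]$ if it is smooth on this interval and satisfies $\hat r|H|\leq\delta$ there.
\end{defn}

\begin{lem}\label{basic}
Fix $L\geq4$. If $\eps$ is small depending on $L$, a flow that is slow on $[0,t_{1}]$ has the following properties on this interval.
\begin{enumerate}
\item We have $|\frac{d}{dt}\rho^{2}|\leq2\delta$. The set $\Sigma_{t}^{s}\cap\{y\leq L\}$ is a graph $x=f(y,t)$, to which Lemma \ref{slice} and Corollary \ref{super} apply with $C_{L}\delta$ in place of $\delta$.
\item $|A|\leq C/\hat r$.
\item Every Jacobi field satisfies $\sup\hat r^{5/2}|\varphi|\leq C\sup_{t=0}\hat r^{5/2}|\varphi|$. In particular,
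\begin{equation}\label{Hbound}
|H|\leq C\eps\,\hat r^{-5/2}.
\end{equation}
\end{enumerate}
The constants in (2) and (3) do not depend on $L$.
\end{lem}

\begin{proof}
By slowness, every normal trajectory either stays in $B_{1/2}$ or has length at most $4\delta T$.

(1) The tip is a normal trajectory, which gives the bound for $\rho^{2}$; in particular $\rho\leq C\sqrt\delta$. Lemma \ref{slice} provides a graph over $[0,L+2]$. Cut the initial profile at $y=L+1$. Under the flow, the piece containing the tip stays in $\{y<L+2\}$ and hence is part of this graph. The other piece stays in $\{y>L\}$.

(2) We use (1) with $L=4$, which settles the region $y\leq4$. Elsewhere, six of the principal curvatures have absolute values $|\nu_{x}|/x$ and $|\nu_{y}|/y$, and the seventh is determined by these and $H$. So it suffices to bound $|\nu_{x}|/x$ where $y\geq4$ and $x\leq\frac12$. Near its endpoint on the $y$-axis the profile is a graph $y=P(x)\geq R$. By (\ref{pole}), $|(xq)'|\leq x$, whence $|\nu_{x}|=|q|\leq x/2$. Thus this graph extends over $[0,1]$. Cutting the initial horizontal segment at $x=\frac34$ shows, as in (1), that it contains all the points in question.

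(3) Let $w=\chi(y/2)x^{-5/2}+1-\chi(y/2)$, so that $w\asymp\hat r^{-5/2}$ on the flow. Where $y\leq2$ we have $Jw>0$ by Corollary \ref{super}. Where $y\geq2$, both $|A|$ and the ambient Hessian of $w$ are bounded on the flow, so $Jw\geq-Cw$. Thus $e^{Ct}w$ is a positive supersolution, and the maximum principle applies. The bound (\ref{Hbound}) comes from (I2).
\end{proof}

From now on $L=4$ unless otherwise stated. The next proposition locates the tip to leading order.

\begin{prop}\label{tip}
As $\eps\to0$, uniformly over $s\in[2,4]$, $t\in[0,T]$, and all flows $\Sigma^{s}$ that are slow on $[0,t]$, we have
\[
c_{0}\,\eps^{-1}\rho(t)^{3}=s-\beta(t)+o(1).
\]
\end{prop}

\begin{proof}
Consider $\eps_{j}\to0$, $s_{j}\to s$, and $t_{j}\to\bar t$, with the $j$-th flow slow on $[0,t_{j}]$. It suffices to show that $c_{0}\eps_{j}^{-1}\rho_{j}(t_{j})^{3}\to s-\beta(\bar t)$ along a subsequence.

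Let $v_{j}=\eps_{j}^{-1}(f_{j}-y/\sqrt5)$. By Lemma \ref{basic} and (I3), on any bounded range of $y$ and for large $j$,
\[
|v_{j}|+|\partial_{t}v_{j}|\leq C\big(1+y^{-5/2}\big),
\]
with $C$ independent of the range. Since $f_{t}=\omega H$, equation (\ref{Hgraph}) gives
\[
\partial_{t}v_{j}=\frac{\partial_{y}^{2}v_{j}}{1+(\partial_{y}f_{j})^{2}}+\frac5y\,\partial_{y}v_{j}+\frac{\sqrt5}{yf_{j}}\,v_{j}.
\]
Read as an ordinary differential equation in $y$, this bounds $\partial_{y}v_{j}$ and $\partial_{y}^{2}v_{j}$ locally on $y>0$. Extend $v_{j}$ to be constant in time after $t_{j}$. A subsequence converges locally uniformly on $(0,\infty)\times[0,T]$ to a function $v$, and
\[
v_{t}=\tfrac56v_{yy}+5y^{-1}v_{y}+5y^{-2}v\qquad\text{for }0<t<\bar t .
\]
That is, $\psi=y^{2}v$ is a radial solution of (\ref{heat}) on $\R^{3}\setminus\{0\}$, with initial value $s-b$.

By (\ref{Hbound}) and (\ref{closer}), for $y\leq1$ we have
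\begin{equation}\label{match}
\big|y^{2}v_{j}-\eps_{j}^{-1}y^{2}(S_{\rho_{j}(t)}-S_{0})\big|\leq Cy^{3/2}.
\end{equation}
Taking $y=1$ and using Lemma \ref{outer} gives $\rho_{j}^{3}\leq C\eps_{j}$. Then (\ref{match}) shows that $\psi$ is bounded for $y\leq1$, so $|\psi|\leq C(1+y^{2})$ everywhere. Comparison with small multiples of the supersolution $y^{-1}+e^{10t}(1+y^{4})$ shows that, for $t\leq\bar t$, $\psi$ is the bounded solution of (\ref{heat}) on all of $\R^{3}$ with initial value $s-b$.

If $a$ is a subsequential limit of $c_{0}\eps_{j}^{-1}\rho_{j}(t_{j})^{3}$, then (\ref{match}) yields $|\psi(y,\bar t)-a|\leq Cy^{3/2}$. Letting $y\to0$ gives $a=s-\beta(\bar t)$.
\end{proof}

\subsection{A Priori Estimate}\label{apriori}

The bound (\ref{Hbound}) says nothing useful about $\hat r|H|$ when the tip is very close to the origin. To handle that region we apply the same supersolution to the time differences of the speed.

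Consider a flow that is slow on $[0,t_{1}]$, and regard $f$ as a radial function on $\R^{6}$. It satisfies
\[
f_{t}=a^{ij}(Df)f_{ij}-\frac1f,\qquad a^{ij}(\xi)=\delta_{ij}-\frac{\xi_{i}\xi_{j}}{1+|\xi|^{2}}.
\]
By (I2), it remains a classical solution on $y\leq4$ if we set $f=S_{\rho_{0}}$ for $t<0$. The function $h=f_{t}$ solves $h_{t}=\mathcal{L}_{t}h$, where
\[
\mathcal{L}_{t}h=a^{ij}(Df)h_{ij}+a_{\xi_{l}}^{ij}(Df)f_{ij}h_{l}+f^{-2}h .
\]
The operators $\partial_{t}-\mathcal{L}_{t}$ and $J$ linearize the flow with respect to graphical and normal variations, respectively, so $(\partial_{t}-\mathcal{L}_{t})(\omega\varphi)=\omega J\varphi$ for every invariant $\varphi$. By Corollary \ref{super}, $\Psi=\omega f^{-5/2}$ satisfies
\begin{equation}\label{Psi}
(\partial_{t}-\mathcal{L}_{t})\Psi\geq\tfrac1{40}f^{-9/2}.
\end{equation}

We have $|Df|\leq1$ and $|\partial_{t}f^{2}|\leq C\delta$. Thus, about any point with $y\leq1$, the function $f$ changes by at most a bounded factor on the backward parabolic cylinder of radius $f/4$. Apply on this cylinder the interior H\"older gradient estimate and the Schauder estimates (cf. \cite{Lie}), first to $f$ and then to $h$. For $y\leq1$ and $t\leq t_{1}$ we get
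\begin{equation}\label{interior}
|D^{2}f|\leq Cf^{-1},\qquad|D^{l}h|\leq C\delta f^{-1-l}\quad(l=0,1,2).
\end{equation}
Using (\ref{Hbound}) in the same way gives
\begin{equation}\label{edge}
|h_{t}|\leq C\eps\qquad\text{at }y=1 .
\end{equation}

\begin{lem}\label{difference}
There exist constants $N,C$ so that for $\tau\in(0,1]$ and $\ell=\sqrt{\delta\tau}$,
\[
|h(y,t)-h(y,t-\tau)|\leq C\delta\,\ell^{3/2}f(y,t)^{-5/2}
\]
on the set $\mathcal{K}=\{y\leq1,\ 0\leq t\leq t_{1},\ f(y,t)\geq N\ell\}$.
\end{lem}

\begin{proof}
Since $|\partial_{t}f^{2}|\leq C\delta$, we can fix $N\geq1$ so that $f(y,t')\asymp f(y,t)$ whenever $(y,t)\in\mathcal{K}$ and $t'\in[t-\tau,t]$. By (\ref{interior}), the time derivatives of the second, first, and zeroth order coefficients of $\mathcal{L}_{t}$ are bounded by $C\delta f^{-2}$, $C\delta f^{-3}$, and $C\delta f^{-4}$. So on $\mathcal{K}$ the difference $E=h(\cdot,t)-h(\cdot,t-\tau)$ satisfies
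\begin{equation}\label{source}
|(\partial_{t}-\mathcal{L}_{t})E|=|(\mathcal{L}_{t}-\mathcal{L}_{t-\tau})h(\cdot,t-\tau)|\leq C\delta\ell^{2}f^{-5}\leq C\delta\ell^{3/2}f^{-9/2}.
\end{equation}

Regard $\mathcal K$ as a compact subset of $\R^{6}\times\R$, and let $\mu$ be the maximum of $|E|/(\delta\ell^{3/2}\Psi)$ on it. There are three boundary cases.
\begin{itemize}
\item At $t=0$ we have $E=0$.
\item Where $f=N\ell$ we have $|E|\leq C\delta/f\leq C\delta\ell^{3/2}\Psi$.
\item At $y=1$, (\ref{edge}) gives $|E|\leq C\eps\tau\leq C\delta^{7/4}\tau^{3/4}=C\delta\ell^{3/2}$.
\end{itemize}
If the maximum is attained at any other point, then one of the functions $\mu\delta\ell^{3/2}\Psi\pm E$ vanishes there and is nonnegative in a backward neighborhood. Applying $\partial_{t}-\mathcal{L}_{t}$ to it gives a nonpositive value at that point. By (\ref{Psi}) and (\ref{source}), $\mu\leq C$ in this case as well.
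\end{proof}

We can now prove the main estimate. The use of a blow-up argument to bound a weighted mean curvature near a stable cone follows Stolarski \cite{St}. Here time is rescaled by an additional factor $\delta$, so that the tip still moves in the limit.

\begin{prop}\label{improve}
If $\eps$ is small, then every flow $\Sigma_{t}^{s}$ that is slow on the whole of $[0,T]$ satisfies $\hat r|H|\leq\delta/2$ there.
\end{prop}

\begin{proof}
Suppose not. Then there are $\eps_{j}\to0$, flows that are slow on $[0,T]$, and points $(p_{j},t_{j})$ at which $\hat r|H|>\delta_{j}/2$. By (\ref{Hbound}), $|p_{j}|\leq C\eps_{j}^{1/2}$. So $p_{j}$ lies on the graph, over some $y_{j}$, and
\[
\lambda_{j}:=f_{j}(y_{j},t_{j})\asymp\rho_{j}(t_{j})+y_{j}\asymp|p_{j}|\leq C\eps_{j}^{1/2}.
\]
Proposition \ref{tip} gives $s_{j}-\beta(t_{j})\to0$. Hence $t_{j}$ stays in a compact subset of $(0,T)$. Define
\[
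F_{j}(y,\sigma)=\lambda_{j}^{-1}f_{j}\big(\lambda_{j}y,\ t_{j}+\delta_{j}^{-1}\lambda_{j}^{2}\sigma\big),\qquad G_{j}=\partial_{\sigma}F_{j}.
\]
As $\delta_{j}^{-1}\lambda_{j}^{2}\to0$, the domains exhaust $[0,\infty)\times\R$.

The functions $F_{j}(0,\sigma)^{2}$ are uniformly Lipschitz and are bounded at $\sigma=0$. Along a subsequence, $F_{j}(0,\cdot)$ converges locally uniformly to a continuous function $\bar\rho:\R\to[0,\infty)$. By (\ref{close}),
\[
F_{j}(y,\sigma)\to F(y,\sigma):=S_{\bar\rho(\sigma)}(y)
\]
locally uniformly. By (\ref{interior}), $|G_{j}|\leq CF_{j}^{-1}$ and $|\partial_{y}G_{j}|\leq CF_{j}^{-2}$. For $\theta>0$ in any bounded range and large $j$, Lemma \ref{difference} with $\tau=\delta_{j}^{-1}\lambda_{j}^{2}\theta$ gives
\begin{equation}\label{holder}
|G_{j}(y,\sigma)-G_{j}(y,\sigma-\theta)|\leq C\theta^{3/4}F_{j}(y,\sigma)^{-5/2}\qquad\text{if }F_{j}(y,\sigma)\geq N\sqrt\theta .
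\end{equation}
Thus the $G_{j}$ are locally equicontinuous on $\{F>0\}$, and they converge there to $\partial_{\sigma}F$. Let $\bar y$ be a limit point of $y_{j}/\lambda_{j}$. By the choice of $(p_{j},t_{j})$,
\begin{equation}\label{nonzero}
F(\bar y,0)=1,\qquad\partial_{\sigma}F(\bar y,0)\neq0 .
\end{equation}

On the other hand, fix $\sigma$ and $\theta$. Integrating the limit of (\ref{holder}) over $[\sigma,\sigma+\theta]$ gives
\[
F(y,\sigma+\theta)-2F(y,\sigma)+F(y,\sigma-\theta)=O(y^{-5/2})\qquad\text{as }y\to\infty .
\]
Multiply by $y^{2}$ and use (\ref{Srho}). We obtain
\[
\bar\rho(\sigma+\theta)^{3}-2\bar\rho(\sigma)^{3}+\bar\rho(\sigma-\theta)^{3}=0 .
\]
So $\bar\rho^{3}$ is affine. Being nonnegative on all of $\R$, it is constant. Then $F$ does not depend on $\sigma$, contradicting (\ref{nonzero}).
\end{proof}

\subsection{The Threshold}\label{threshold}

We now indicate the dependence on $s$ by a superscript.

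\begin{prop}\label{sstar}
If $\eps$ is small, there exists $s_{*}\in[2,4)$ so that $\Sigma_{t}^{s}$ is slow on $[0,T]$ for every $s\in(s_{*},4]$, and
\[
\inf\{\rho^{s}(t):s_{*}<s\leq4,\ 0\leq t\leq T\}=0 .
\]
\end{prop}

\begin{proof}
Let $\mathcal{I}$ be the set of $s\in[2,4]$ for which the flow is smooth on $[0,T]$ with $\hat r|H|<\delta$. It is relatively open by continuous dependence on the initial hypersurface. We have $2\notin\mathcal{I}$ by Proposition \ref{tip}, as $\max_{[0,T]}\beta=3$.

For $s=4$ the flow is slow for a short time by (I2). As long as it is slow, Proposition \ref{tip} gives $\rho\geq c\eps^{1/3}$, and hence $\hat r\geq c\eps^{1/3}$. By Lemma \ref{basic}, the curvature stays bounded and $\hat r|H|\leq C\eps^{1/2}\leq\delta/2$. It follows that $4\in\mathcal{I}$.

Let $s_{*}=\max([2,4]\setminus\mathcal{I})$. If the infimum in the statement were positive, the flows with $s>s_{*}$ would have uniformly bounded curvature on $[0,T]$. Then the flow of $\Sigma^{s_{*}}$ would be their smooth limit, and it would satisfy $\hat r|H|\leq\delta/2$ on $[0,T]$ by Proposition \ref{improve}. This contradicts $s_{*}\notin\mathcal{I}$.
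\end{proof}

Fix a small $\eps$,\footnote{One more smallness condition, which involves only the constants already chosen, appears in the proof of Proposition \ref{fat}.} and let $\Sigma=\Sigma^{s_{*}}$. For $s\in(s_{*},4]$ let $\varphi^{s}$ be the normal variation of $\Sigma_{t}^{s}$ with respect to $s$. By (I1), the maximum principle, and Lemma \ref{basic},
\begin{equation}\label{phi}
0<\varphi^{s}\leq C_{\eps}\,\hat r^{-5/2}\qquad\text{on }[0,T],
\end{equation}
where $C_{\eps}$ is independent of $s$. In particular, the compact regions $\Omega_{t}^{s}$ bounded by $\Sigma_{t}^{s}$ are nested. Define
\[
\Omega_{t}=\bigcap_{s>s_{*}}\Omega_{t}^{s},\qquad\Sigma_{t}=\partial\Omega_{t}.
\]

On $[0,4]\times[0,T]$ the functions $f^{s}$ are equicontinuous and decrease to a function $f^{*}$ as $s\searrow s_{*}$. Within $\{y\leq4\}$ we have $\Omega_{t}=\{x\leq f^{*}(y,t)\}$. Let $\rho^{*}(t)=f^{*}(0,t)$. By Lemma \ref{basic}, (\ref{close}), and (\ref{Srho}),
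\begin{equation}\label{fstar}
|\rho^{*}(t)^{2}-\rho^{*}(t')^{2}|\leq2\delta|t-t'|,\qquad f^{*}\leq(1+C\delta)\Big(\rho^{*}+\frac y{\sqrt5}\Big).
\end{equation}
By Propositions \ref{sstar} and \ref{tip}, the zero set of $\rho^{*}$ is a nonempty compact subset of $(0,T)$. Let $T_{1}$ and $T_{2}$ be its minimum and maximum.

\begin{rem}\label{limit}
Away from the origin, $\Sigma_{t}$ is a smooth embedded mean curvature flow for $t\in(0,T]$, and $\Sigma_{t}^{s}\to\Sigma_{t}$ smoothly and with multiplicity one. Indeed, in $\{y\leq4\}$ the hypersurfaces are graphs with $|f_{y}|\leq1$. In $\{y\geq3\}$ they have bounded curvature and their points move by at most $C\delta$, so they are graphs of small gradient over $\Sigma$. Interior estimates and the monotonicity in $s$ give the convergence.

Consequently, $\Sigma_{t}$ is a smooth flow of embedded spheres on $[0,T_{1})$ and on $(T_{2},T]$, with $\Sigma_{0}=\Sigma$. The principal curvature $1/\rho^{*}$ at the tip blows up as $t\nearrow T_{1}$. Thus $T_{1}$ is the first singular time of $\Sigma$.
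\end{rem}

\section{Linear Growth and Fattening}\label{final}

It remains to read off the behavior of the level set function on the two sides of $\Sigma_{t}$. Let $u$ solve (\ref{LSE}), where $u_{0}$ is any defining function of $\Sigma$. We use two standard properties of viscosity solutions (cf. \cite{ES} and \cite[Chapters 4 and 5]{G}).
\begin{itemize}
\item[(P1)] Let $\Gamma_{t}$, $t\in[t',t'']$, be a smooth mean curvature flow of closed connected embedded hypersurfaces. If $u(\cdot,t')\geq a$ on and outside $\Gamma_{t'}$, then $u(\cdot,t)\geq a$ on and outside $\Gamma_{t}$. Likewise, the inequality $u\leq a$ on and inside the hypersurface is preserved.
\item[(P2)] Let $u(p,t)\leq a$ with $t>0$. Let $\Phi$ be smooth near $(p,t)$, with $\Phi(p,t)=0$ and $\nabla\Phi(p,t)\neq0$. If $\Phi\geq0$ on $\{u\leq a\}$ in a backward neighborhood of $(p,t)$, then $\Phi_{t}\leq\Delta_{1}\Phi$ at $(p,t)$.\footnote{This holds because the characteristic function of $\{u\leq a\}$ is a viscosity subsolution of (\ref{LSE}).}
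\end{itemize}

\subsection{The Outer Side}

The estimate (\ref{phi}) keeps the outer level sets from spreading apart. This forces $u$ to grow linearly.

\begin{prop}\label{growth}
For $t\in(0,T]$ we have $u(\cdot,t)\leq0$ on $\Omega_{t}$ and $u(\cdot,t)>0$ outside $\Omega_{t}$. Near every point of $\Sigma_{t}\setminus\{0\}$ there is $c>0$ so that
\[
u(\cdot,t)\geq c\,\dist(\cdot,\Sigma_{t})\qquad\text{outside }\Omega_{t}.
\]
\end{prop}

\begin{proof}
In this proof the constants may depend on $\eps$ and $u_{0}$. By (I1) and Definition \ref{defining}, the inequalities
\begin{equation}\label{levels}
u\geq c(s-s_{*})\ \text{ on and outside }\Sigma_{t}^{s},\qquad u\leq C(s-s_{*})\ \text{ on }\Omega_{t}^{s}
\end{equation}
hold at $t=0$ for all $s\in(s_{*},4]$. By (P1) they hold on $[0,T]$. This proves the first assertion.

Fix $p\in\Sigma_{t}\setminus\{0\}$. By Remark \ref{limit}, near $p$ and for $s$ close to $s_{*}$, $\Sigma_{t}^{s}$ is the normal graph over $\Sigma_{t}$ of a function $d^{s}$, and $d^{s}\to0$ in $C^{1}$ as $s\searrow s_{*}$. By (\ref{phi}), $0<\partial_{s}d^{s}\leq C_{p}$, so $d^{s}\leq C_{p}(s-s_{*})$. These graphs fill the outer side of a neighborhood of $p$. A point there at distance $d$ from $\Sigma_{t}$ therefore lies on some $\Sigma_{t}^{s}$ with $s-s_{*}\geq d/C_{p}$. Now apply (\ref{levels}).
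\end{proof}

\subsection{The Inner Side}

Let $g,\kappa,c_{1}$ be as in Lemma \ref{gauge}, with $g(0)=0$. Fix $c_{2}\in(0,c_{1})$ so that $\{g^{2}\leq2c_{2}T\}\subset B_{1}$; this choice is independent of $\eps$. For $t\in(T_{1},T]$ let
\[
\mathcal{D}_{t}=\{g^{2}<c_{2}(t-T_{1})\}.
\]
We show that the negative level sets clear out of $\mathcal{D}_{t}$, which expands faster than the tip can move.

\begin{prop}\label{fat}
For every $t\in(T_{1},T]$ we have $u(\cdot,t)=0$ on $\Omega_{t}\cap\mathcal{D}_{t}$. Moreover, $\mathcal{D}_{t}$ meets $\Sigma_{t}\setminus\{0\}$.
\end{prop}

\begin{proof}
Consider a point of $\Omega_{t}\cap B_{1}$ with $y\leq(1-\kappa)\sqrt5\,x$. By (\ref{fstar}) it satisfies
\[
x\leq(1+C\delta)\big(\rho^{*}(t)+(1-\kappa)x\big).
\]
For small $\eps$ this gives $x\leq C\rho^{*}(t)$, and therefore
\begin{equation}\label{sector}
g^{2}\leq C\rho^{*}(t)^{2}\leq C\delta(t-T_{1})<c_{2}(t-T_{1})
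\end{equation}
at that point. Here $C$ is independent of $\eps$. In particular, the tip lies in the open set $\mathcal{D}_{t}$, and so do the nearby points of $\Sigma_{t}\setminus\{0\}$.

Fix $a<0$. By Proposition \ref{growth}, the closed set $\{u(\cdot,t)\leq a\}$ is contained in $\Omega_{t}$. As $0\in\Sigma_{T_{1}}$, we also have $u(0,T_{1})=0$. So for some $\sigma\in(0,c_{2}T)$ the function
\[
\Phi=g^{2}-c_{2}(t-T_{1})-\sigma
\]
is positive on $\{u\leq a\}$ at time $T_{1}$. Suppose that it vanishes on $\{u\leq a\}$ at a first time $t\in(T_{1},T]$, at a point $p$. Then $p\in\Omega_{t}\cap B_{1}$ and $p\neq0$. By (\ref{sector}), $y>(1-\kappa)\sqrt5\,x$ at $p$. Now (P2) and Lemma \ref{gauge} give
\[
-c_{2}=\Phi_{t}\leq\Delta_{1}\Phi\leq-c_{1},
\]
a contradiction. Thus $u(\cdot,t)>a$ on $\mathcal{D}_{t}$. Letting $a\nearrow0$ gives $u(\cdot,t)\geq0$ on $\mathcal{D}_{t}$, and the opposite inequality holds on $\Omega_{t}$.
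\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{limit}, $T_{1}$ is the first singular time of $\Sigma$. For $t\in(T_{1},T]$, Propositions \ref{growth} and \ref{fat} show that $u(\cdot,t)$ has a corner along the nonempty smooth hypersurface $(\Sigma_{t}\setminus\{0\})\cap\mathcal{D}_{t}$. This is (1).

For (2), fix $t\in(T_{2},T]$ and $t'\in(T_{2},t)$. On $[t',T]$ the limit flow consists of smooth spheres. Push $\Sigma_{t'}$ inward by a nonzero normal deformation supported in $\mathcal{D}_{t'}$, and call the result $\Gamma_{t'}$. If the deformation is small enough, the mean curvature flow of $\Gamma_{t'}$ is smooth on $[t',T]$. By the strong maximum principle, $\Gamma_{t}$ lies strictly inside $\Sigma_{t}$. By Propositions \ref{growth} and \ref{fat}, $u(\cdot,t')\geq0$ on and outside $\Gamma_{t'}$, so (P1) gives $u(\cdot,t)\geq0$ outside $\Gamma_{t}$. Hence $u(\cdot,t)$ vanishes on the whole region between $\Gamma_{t}$ and $\Sigma_{t}$. By Proposition \ref{growth}, it has a corner along all of $\Sigma_{t}$.
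\end{proof}

\end{document}
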